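\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\V}{\mathbb{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Short Proofs for Successive Incentives}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of successive incentives due to Gudmundsson, Hougaard, Moreno-Ternero and \O sterdal, agents invest one after another until someone fails, and a reward rule divides the value they have created. Those authors identify the unique equilibrium that maximizes welfare and the unique equilibrium that maximizes the payoff of the initiator. We give simpler proofs of both results under the same assumptions. In each case, optimality and uniqueness follow from summing elementary one-variable inequalities over the agents. There is no need to modify investment profiles or to determine which of them are equilibria. The bound on the initiator's payoff turns out not to require the model's convexity assumption. We also give short proofs of equilibrium existence and of the optimality result under budget constraints.
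\end{abstract}

\textit{JEL} Classification: C70, L24, M52

\section{Introduction}

In many joint ventures, a participant gets the chance to contribute only if all earlier participants have succeeded. When effort is hidden and rewards must come out of the venture's own proceeds, whatever is promised to one participant is unavailable to motivate the others. \citet{GHMO2023}, henceforth GHM\O, study this trade-off for an infinite chain of agents. Their designer may use any nonnegative, balanced reward rule. Their main finding is that very simple rules are optimal: an equal split maximizes equilibrium welfare, and a fixed payment per success maximizes the equilibrium payoff of the initiator. In both cases the optimal investments are unique.

The purpose of this paper is to prove that finding more simply. GHM\O\ proceed by improvement. They replace an equilibrium by a profile with a constant tail, show that this lowers both investment and incentive costs, show that the new profile is again an equilibrium, and then optimize over such profiles. The third step is the laborious one. For the initiator's problem it rests on a characterization that takes four families of rules, four cases and a mixing argument.

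We instead bound all equilibria directly. Let $p(t)$ be the probability of success at investment $t$, and let $g(t)=p(t)/p'(t)$ be the expected payment needed to induce $t$. Let $c^*$ maximize $p(t)-t$, and let $M$ be the maximum of $(1-g)/(1-p)$. Then, for some $\lambda>0$ and all $t\ge0$,
\[
    g(t)-p(t)\ \ge\ \lambda\bigl(p(t)-p(c^*)\bigr)
    \qquad\text{and}\qquad
    1-g(t)\ \le\ M\bigl(1-p(t)\bigr).
\]
We sum each inequality over the agents, weighting an agent by the probability that she is reached. The first sum says that no equilibrium lasts longer, on average, than the one under equal split. Equal split also makes every agent maximize her own net contribution $p(t)-t$, so it maximizes welfare (Theorem~\ref{TH:social}). The second sum telescopes, and says that success is worth at most $M$ to the initiator. A fixed payment per success attains this bound (Theorem~\ref{TH:initiator}). Uniqueness is the equality case of each bound.

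These two proofs dispense with the flattening results of GHM\O\ (their Propositions~1--3), the comparison with the first best, and their entire appendix (Lemmas~3--6). They use no second derivatives, and they cover profiles with zero investments. For completeness we also prove the other two theorems of GHM\O. Equilibrium existence (Theorem~\ref{TH:existence}) is obtained without a fixed-point theorem, and the optimum under budget constraints (Theorem~\ref{TH:budget}) without the characterization. Neither is used for the main results. Our four theorems carry the same numbers as theirs.

After a discussion of earlier work, Section~\ref{SEC:model} recalls the model. Section~\ref{SEC:structural} treats existence and computes the equilibrium of the simple rules. Section~\ref{SEC:optimality} proves the main results, Section~\ref{SEC:budget} adds budget constraints, and Section~\ref{SEC:conclusions} closes the paper.

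\paragraph{Related literature}

The model, the optimal rules and the four theorems are due to GHM\O, whose paper was published as \citet{GHMO2025}. Our numbering and comparisons refer to the arXiv text, as we have not had access to the full text of the journal version. We know of no other proof of these theorems. Their closest predecessor is \citet{HMO2022}, where transfers may only move up the chain. Both papers belong to the literature on moral hazard in teams \citep{Holmstrom1982,Winter2006}.

We retain three elementary ingredients from GHM\O\ and prove them again here: the best-response condition (Lemma~\ref{LE:response}), the accounting of expected rewards (Lemma~\ref{LE:accounting}), and the calculation of returns under the simple rules (Proposition~\ref{PR:simple}). In Section~\ref{SEC:budget}, and only there, we also adapt their use of Jensen's inequality.

The general techniques are standard. Working with the cost of inducing an action goes back at least to \citet{GrossmanHart1983}. The constant $\lambda$ serves as a Lagrange multiplier, and $M$ linearizes a ratio in the manner of \citet{Dinkelbach1967}. Our existence proof passes to a limit of finite truncations, in the spirit of \citet{FudenbergLevine1983}, where GHM\O\ invoke \citet{Ma1969}. None of our proofs relies on a result from these works.

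\section{Preliminaries} \label{SEC:model}

The agents are $0,1,2,\dots$, and agent $0$ is the \textbf{initiator}. A \textbf{profile} $x=(x_0,x_1,\dots)$ lists their investments $x_i\ge0$, and $x_{>i}=(x_{i+1},x_{i+2},\dots)$. If agent $i$ is reached, she pays $x_i$ and succeeds with probability $p(x_i)$, in which case agent $i+1$ is reached. If agent $k$ is the first to fail, the process ends with total value $k+1$.

The \textbf{success rate} $p\colon[0,\infty)\to[0,1-\varepsilon]$, where $\varepsilon>0$, is continuous, strictly increasing and concave, with $p(0)=0$. It is differentiable on $(0,\infty)$, and $p'(t)\to\infty$ as $t\to0$. Put
\[
    \rho(t)=\frac{1}{p'(t)},\qquad g(t)=p(t)\rho(t),\qquad \rho(0)=g(0)=0.
\]
As in GHM\O, $g$ is assumed to be convex. Concavity of $p$ gives $g(t)\ge t$.

Agent $i$ is reached with probability $\pi_i=\prod_{j<i}p(x_j)\le(1-\varepsilon)^i$. The \textbf{expected value}, \textbf{expected investment} and \textbf{expected incentive cost} of $x$ are
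\[
    \V(x)=\sum_{i\ge0}\pi_i,\qquad \I(x)=\sum_{i\ge0}\pi_ix_i,\qquad \G(x)=\sum_{i\ge0}\pi_ig(x_i).
\]
The first is always finite. When the second is finite, \textbf{expected welfare} is $\W(x)=\V(x)-\I(x)$. Since $\pi_ip(x_i)=\pi_{i+1}$,
\begin{equation}\label{EQ:telescope}
    \sum_{i\ge0}\pi_ip(x_i)=\V(x)-1
    \qquad\text{and}\qquad
    \sum_{i\ge k}\pi_i\bigl(1-p(x_i)\bigr)=\pi_k .
\end{equation}

A \textbf{rule} $f$ pays $f(i,k)\ge0$ to agent $i\le k$ when agent $k$ is the first to fail, subject to $\sum_{i\le k}f(i,k)=k+1$. In particular, $f(0,0)=1$.

\begin{example}[Simple rules]
For $\alpha,\gamma\in[0,1]$, the rule $f^{\alpha,\gamma}$ pays each agent $i>0$ the amount $\alpha$ if she succeeds and $\gamma$ if she fails. The initiator keeps the rest, which is
\[
    f^{\alpha,\gamma}(0,k)=2-\gamma+(k-1)(1-\alpha)\ \ge\ 1\qquad\text{for }k\ge1 .
\]
The \textit{fixed-fraction rules} are $f^\alpha=f^{\alpha,0}$, and the \textit{equal split rule} is $f^{ES}=f^{1,0}$. \hfill$\circ$
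\end{example}

Conditional on being reached, agent $i$ has expected payoff
\[
    U_i=f(i,i)+p(x_i)\,r_i-x_i,
\]
where her \textbf{return to success}
\begin{equation}\label{EQ:return}
    r_i=r_i(x_{>i})=\sum_{k>i}\Bigl(\prod_{i<j<k}p(x_j)\Bigr)\bigl(1-p(x_k)\bigr)f(i,k)\;-\;f(i,i)
\end{equation}
depends only on the rule and on later investments. The $k$th term of the series is at most $(k+1)(1-\varepsilon)^{k-i-1}$, so the series converges uniformly in $x$.

\begin{definition}
The rule $f$ \textbf{supports} $x$ if, for every $i$, the investment $x_i$ maximizes $U_i$ over $[0,\infty)$ given $x_{>i}$. An \textbf{equilibrium profile} is one that some rule supports. \hfill$\circ$
\end{definition}

\begin{lemma}\label{LE:response}
The function $\rho$ is a continuous, strictly increasing bijection of $[0,\infty)$, so $p$ is strictly concave. For $r\in\mathbb{R}$, let $b(r)=\rho^{-1}(\max\{r,0\})$. Then $t\mapsto rp(t)-t$ strictly increases on $[0,b(r)]$ and strictly decreases thereafter. Hence $f$ supports $x$ if and only if $x_i=b(r_i)$ for all $i$.
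\end{lemma}

\begin{proof}
For $t>0$, write $\rho(t)=\frac{g(t)}{t}\cdot\frac{t}{p(t)}$. The first factor is positive, and it is nondecreasing because $g$ is convex. The second is strictly increasing, since otherwise the concave function $p$ would be linear near $0$. It is unbounded because $p$ is bounded. Moreover, $\rho$ is continuous, as a differentiable concave function has a continuous derivative and $p'(t)\to\infty$ at $0$. Finally, the derivative of $rp(t)-t$ has the sign of $r-\rho(t)$.
\end{proof}

The next lemma says that incentives are paid for out of the value created. It allows agents to invest less than their best response, so that it also applies under budget constraints.

\begin{lemma}\label{LE:accounting}
Let $f$ be a rule and $x$ a profile with $x_i\le b(r_i)$ for all $i$. Then
\[
    \sum_{i\ge0}\pi_i\bigl(f(i,i)+g(x_i)\bigr)\le\V(x).
\]
In particular, $\I(x)\le\G(x)\le\V(x)-1$.
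\end{lemma}

\begin{proof}
We have $g(x_i)\le p(x_i)r_i$: both sides vanish if $x_i=0$, and otherwise $\rho(x_i)\le r_i$. So the $i$th term is at most $\pi_i(f(i,i)+p(x_i)r_i)$, the ex ante expected reward of agent $i$. Rewards are nonnegative and add up to the number of agents reached, so their expectations add up to $\V(x)$. The last claim uses $f(0,0)=1$, $f(i,i)\ge0$ and $t\le g(t)$.
\end{proof}

\section{Structural results} \label{SEC:structural}

We first show that every rule has an equilibrium, and then compute the equilibrium of the simple rules. Only the computation is needed later.

\subsection{Equilibrium existence}

Because an agent's best response depends only on her successors, any finite truncation of the game can be solved backwards.

\begin{theorem}\label{TH:existence}
Every rule supports at least one profile.
\end{theorem}

\begin{proof}
For each $n$, set $x^n_i=0$ for $i>n$, and then $x^n_i=b(r_i(x^n_{>i}))$ for $i=n,n-1,\dots,0$. By the bound following \eqref{EQ:return}, each $r_i$ is bounded and is continuous under coordinatewise convergence. Thus each sequence $(x^n_i)_n$ is bounded, and a diagonal argument gives a subsequence of $(x^n)$ that converges coordinatewise to a profile $x$. As $b$ is continuous, $x_i=b(r_i(x_{>i}))$ for every $i$.
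\end{proof}

\subsection{Near-constant profiles}

Under a simple rule, all agents after the initiator face the same problem.

\begin{proposition}[Equilibrium of the simple rules]\label{PR:simple}
Let $c,\gamma\ge0$ be such that $\alpha=\rho(c)+\gamma\le1$. Then $f^{\alpha,\gamma}$ supports exactly one profile, namely $(x_0,c,c,\dots)$ with
\[
    x_0=b\left(\frac{1-\gamma-g(c)}{1-p(c)}\right).
\]
\end{proposition}

\begin{proof}
Each agent $i>0$ has $r_i=\alpha-\gamma=\rho(c)$, and so invests $c$. If the initiator succeeds, the expected number of further successes is then $p(c)/(1-p(c))$. Hence
\[
    r_0=1-\gamma+(1-\alpha)\frac{p(c)}{1-p(c)}=\frac{1-\gamma-g(c)}{1-p(c)}. \qedhere
\]
\end{proof}

\section{Optimality} \label{SEC:optimality}

We now prove the two main results. Let $c^*=b(1)$. This is the only positive solution of $g(c)=p(c)$, and by Lemma~\ref{LE:response} it is the only maximizer of $p(t)-t$. In particular, $p(c^*)-c^*>0$.

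\subsection{Socially optimal equilibrium}

Welfare depends on how many agents are reached and on what each of them contributes net of her investment. Equal split is best on both counts at once.

\begin{theorem}\label{TH:social}
The rule $f^{ES}$ supports $x^*=(c^*,c^*,\dots)$, and $\W(x)<\W(x^*)$ for every other equilibrium profile $x$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{PR:simple} with $c=c^*$ and $\gamma=0$.

The convex function $g-p=p\cdot(\rho-1)$ is negative on $(0,c^*)$ and zero at $c^*$. A supporting line at $c^*$ therefore has a slope $\lambda>0$. As $c^*$ maximizes $p(t)-t$, we get
\begin{equation}\label{EQ:line}
    g(t)-p(t)\ \ge\ \lambda(t-c^*)\ \ge\ \lambda\bigl(p(t)-p(c^*)\bigr)\qquad\text{for all }t\ge0 .
\end{equation}
Let $x$ be an equilibrium profile. Put $t=x_i$, multiply by $\pi_i$ and sum. By Lemma~\ref{LE:accounting} and \eqref{EQ:telescope},
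\[
    0\ \ge\ \G(x)-\bigl(\V(x)-1\bigr)\ \ge\ \lambda\bigl(\V(x)-1-p(c^*)\V(x)\bigr).
\]
Thus $\V(x)\le1/(1-p(c^*))=\V(x^*)$, and
\[
    \W(x)=1+\sum_{i\ge0}\pi_i\bigl(p(x_i)-x_i\bigr)
    \ \le\ 1+\bigl(p(c^*)-c^*\bigr)\V(x)
    \ \le\ \W(x^*).
\]
Equality requires $x_i=c^*$ whenever $\pi_i>0$. Since $\pi_0=1$ and $p(c^*)>0$, induction on $i$ then gives $x=x^*$.
\end{proof}

\subsection{Initiator optimal equilibrium}

A later agent who is reached and invests $t$ brings in one unit and costs at least $g(t)$. She ends the process with probability $1-p(t)$. As the process ends exactly once, the initiator should maximize the ratio
\[
    q(t)=\frac{1-g(t)}{1-p(t)}.
\]
The assumptions allow the convex function $g$ to have kinks. At a kink, an equation involving $g'$ is understood to hold for some subgradient of $g$.

\begin{theorem}\label{TH:initiator}
The equations
\[
    g'(c^\circ)\bigl(1-p(c^\circ)\bigr)=p'(c^\circ)\bigl(1-g(c^\circ)\bigr),
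    \qquad
    g(x_0^\circ)\bigl(1-p(c^\circ)\bigr)=p(x_0^\circ)\bigl(1-g(c^\circ)\bigr)
\]
have exactly one solution in positive numbers, and it satisfies $c^\circ<c^*<x_0^\circ$. The rule $f^\alpha$ with $\alpha=g(c^\circ)/p(c^\circ)$ supports $x^\circ=(x_0^\circ,c^\circ,c^\circ,\dots)$. Every other equilibrium profile, under any rule that supports it, gives the initiator a strictly lower payoff.
\end{theorem}

\begin{proof}
\textsc{Part 1:} \textit{The candidate.}
We have $q>1$ on $(0,c^*)$, where $g<p$, and $q\le1$ elsewhere. So $q$ attains a maximum $M>1$ at some $c^\circ\in(0,c^*)$. A point $c>0$ with $q(c)>0$ maximizes $q$ if and only if it maximizes the function $1-g-q(c)(1-p)$, which vanishes at $c$. That function is strictly concave. Hence $c^\circ$ is unique, and it is the only such point with $g'(c)=q(c)p'(c)$. This is the first equation, which itself forces $q(c)>0$ because $g'(c)\ge g(c)/c>0$. The second equation says that $x_0^\circ=b(M)$, which exceeds $c^*$. As $\alpha=\rho(c^\circ)<1$, Proposition~\ref{PR:simple} shows that $f^\alpha$ supports $x^\circ$.

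\medskip\noindent
\textsc{Part 2:} \textit{The bound.}
At any equilibrium profile $x$ we have $x_0=b(r_0)$, so $U_0=1+g(x_0)-x_0$. This is strictly increasing in $x_0$: for $t<u$, Lemma~\ref{LE:response} gives $g(t)-t\le\rho(u)p(t)-t<g(u)-u$. It therefore suffices to show that $x_0\ge x_0^\circ$ implies $x=x^\circ$.

If $x_0\ge x_0^\circ$, then $\rho(x_0)\ge M$. By Lemma~\ref{LE:accounting} and \eqref{EQ:telescope},
\begin{equation}\label{EQ:chain}
    Mp(x_0)\ \le\ g(x_0)\ \le\ \sum_{i\ge1}\pi_i\bigl(1-g(x_i)\bigr)
    \ \le\ M\sum_{i\ge1}\pi_i\bigl(1-p(x_i)\bigr)\ =\ Mp(x_0).
\end{equation}
So equality holds throughout. This gives $x_0=x_0^\circ$, and $x_i=c^\circ$ for each $i\ge1$ with $\pi_i>0$. Since $\pi_1>0$ and $p(c^\circ)>0$, induction on $i$ gives $x=x^\circ$.
\end{proof}

\begin{remark}[The role of convexity]
Suppose that $p$ is strictly concave but $g$ is not necessarily convex. Lemmas~\ref{LE:response} and~\ref{LE:accounting} and Proposition~\ref{PR:simple} remain valid, since convexity served there only to make $\rho$ strictly increasing. So does \eqref{EQ:chain}. Hence, for any maximizer $c^\circ$ of $q$, the fixed-fraction rule with $\alpha=\rho(c^\circ)$ is still optimal for the initiator. Convexity is used in Theorem~\ref{TH:initiator} only to make $c^\circ$ unique and to identify it by its first-order condition. Theorem~\ref{TH:social} continues to hold whenever $g-p\ge\lambda(p-p(c^*))$ for some $\lambda>0$. \hfill$\circ$
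\end{remark}

\section{Optimal rules with endogenous budget constraints} \label{SEC:budget}

GHM\O\ also consider agents who can invest only what the rule guarantees them. A profile $x$ is a \textbf{self-financed} equilibrium profile under $f$ if, for every $i$, we have $f(i,i)\le f(i,k)$ for all $k>i$, and $x_i$ maximizes $U_i$ over $[0,f(i,i)]$. By Lemma~\ref{LE:response}, the latter means that $x_i=\min\{b(r_i),f(i,i)\}$, so Lemma~\ref{LE:accounting} applies.

Let $\mathbb{S}=\V-\I-\G$ be the value left after paying for both investments and incentives. At the constant profile $(c,c,\dots)$, the quantities $\W$ and $\mathbb{S}$ equal
\[
    w(c)=\frac{1-c}{1-p(c)}
    \qquad\text{and}\qquad
    s(c)=\frac{1-c-g(c)}{1-p(c)}.
\]
The following variant of Propositions~1 and~2 of GHM\O\ compares a profile with its mean investment.

\begin{lemma}\label{LE:mean}
Let $z$ be a profile with $\mathbb{S}(z)>0$, and let $m=\I(z)/\V(z)$. Then $\mathbb{S}(z)\le s(m)$ and $\W(z)\le w(m)$.
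\end{lemma}

\begin{proof}
Apply Jensen's inequality, weighting each agent in proportion to the probability that she is reached under $z$. It gives $\G(z)\ge\V(z)g(m)$ and $\V(z)-1\le\V(z)p(m)$. By the former, $0<\mathbb{S}(z)\le\V(z)(1-m-g(m))$. Also, $0<\W(z)=\V(z)(1-m)$. By the latter, $\V(z)\le1/(1-p(m))$, and both claims follow.
\end{proof}

In the next statement, the ratio $g/p$ is read as $\rho$, also at zero.

\begin{theorem}\label{TH:budget}
The program
\[
    \max_{x_0,c\ge0}\ \ 1-x_0+\frac{p(x_0)(1-c)}{1-p(c)}
    \qquad\text{subject to}\qquad
    \frac{g(x_0)}{p(x_0)}=\frac{1-c-g(c)}{1-p(c)}
\]
has a solution. For every solution $(x_0^s,c^s)$, the profile $x^s=(x_0^s,c^s,c^s,\dots)$ is a self-financed equilibrium profile under $f^{\alpha,\gamma}$ with $\alpha=g(c^s)/p(c^s)+c^s$ and $\gamma=c^s$. It maximizes welfare among all self-financed equilibrium profiles.
\end{theorem}

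\begin{proof}
The constraint says that $c$ lies in the compact interval $C=\{c\ge0:s(c)\ge0\}$ and that $x_0=b(s(c))$. Substituting for $x_0$ turns the objective into a continuous function $\Phi$ on $C$. So a solution exists, and $\W(x^s)=\max\Phi\ge\Phi(0)=1+p(c^*)-c^*>1$. In particular, $x_0^s>0$. As $s\le w$, Lemma~\ref{LE:response} gives, for $m\in C$,
\begin{equation}\label{EQ:raise}
    1-t+p(t)w(m)\le\Phi(m)\quad\text{if }\rho(t)\le s(m),\quad\text{strictly if }\rho(t)<s(m).
\end{equation}

\noindent
\textsc{Part 1:} \textit{The bound.}
Let $x$ be a self-financed equilibrium profile. If $x_0=0$, then $\W(x)=1<\W(x^s)$. Otherwise, Lemma~\ref{LE:accounting}, with $f(0,0)=1$ and $f(i,i)\ge x_i$, gives $g(x_0)\le p(x_0)\mathbb{S}(x_{>0})$. Applying Lemma~\ref{LE:mean} to $z=x_{>0}$, we obtain $0<\rho(x_0)\le s(m)$ and
\[
    \W(x)=1-x_0+p(x_0)\W(x_{>0})\le1-x_0+p(x_0)w(m)\le\Phi(m)\le\W(x^s).
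\]

\noindent
\textsc{Part 2:} \textit{The rule is feasible.}
Write $(y,c)=(x_0^s,c^s)$. We show that $\alpha\le1$, using the identity
\begin{equation}\label{EQ:average}
    1-t=\bigl(1-p(t)\bigr)s(t)+p(t)\rho(t),
\end{equation}
which places $1-t$ between $s(t)$ and $\rho(t)$. Suppose that $y<c$. Following GHM\O, we then average over the whole profile. Its mean investment $m=\I(x^s)/\V(x^s)$ exceeds $y$. By the constraint, and as $y<c\le1$,
\[
    \mathbb{S}(x^s)=1-y-g(y)+p(y)s(c)=1-y>0 .
\]
Lemma~\ref{LE:mean} gives $s(m)\ge1-y>1-m$, so $m\in C$ and, by \eqref{EQ:average}, $\rho(m)<s(m)$. Lemma~\ref{LE:mean} and \eqref{EQ:raise} now yield
\[
    \W(x^s)\le w(m)=1-m+p(m)w(m)<\Phi(m),
\]
a contradiction. Hence $c\le y$, so $\rho(c)\le\rho(y)=s(c)$. By \eqref{EQ:average}, $\rho(c)\le1-c$, that is, $\alpha\le1$.

\medskip\noindent
\textsc{Part 3:} \textit{The profile is self-financed.}
By Proposition~\ref{PR:simple}, $f=f^{\alpha,\gamma}$ supports $x^s$ even when deviations are unconstrained. As $\gamma\le\alpha\le1$, we have $f(i,i)\le f(i,k)$ for all $k>i$. Each agent $i>0$ invests exactly her budget $f(i,i)=c$. The initiator is also within her budget: since $y$ maximizes $s(c)p(t)-t$,
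\[
    y\le c+s(c)\bigl(p(y)-p(c)\bigr)\le c+s(c)\bigl(1-p(c)\bigr)=1-g(c)\le f(0,0). \qedhere
\]
\end{proof}

\section{Conclusions} \label{SEC:conclusions}

The optimality theorems of GHM\O\ use only one restriction on equilibrium investments, which is that the expected cost of incentives is covered by the expected value created. GHM\O\ show by example that this restriction is not sufficient for equilibrium, and their characterization remains the way to decide whether a given near-constant profile can be supported. For optimization that question can be bypassed, because the best profile satisfying the restriction is supported by a simple rule.

\end{document}
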